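\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of the classification of circulant graphs with valency
up to 4 that admit perfect state transfer in Grover walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kubota and Yoshino that determines
the connected circulant graphs of valency at most $4$ with perfect state
transfer in Grover walks, together with the transfer pairs and minimum times.
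The difficult part is to exclude the $4$-regular graphs outside two infinite
families. We do this with a single eigenvalue and no case distinction.
Perfect state transfer makes a sum $\cos\alpha+\cos\beta$ an algebraic integer.
Then $\cos^2\alpha-\cos^2\beta$ is also an algebraic integer, and it vanishes
because all its conjugates lie in $(-1,1)$.
\vspace{8pt}\\
{\it Keywords:} perfect state transfer, Grover walk, circulant graph,
algebraic integer\\
{\it MSC 2020 subject classifications:} 05C50; 81Q99
\end{abstract}

\section{Introduction}

A quantum walk on a graph can carry a state from one vertex to another with
certainty. This phenomenon, perfect state transfer, is of interest as a means
of communication in quantum networks~\cite{CDEL}, and deciding which graphs
have it is a problem in spectral graph theory. The continuous time theory is
surveyed in~\cite{Godsil}.

This paper concerns the Grover walk, a discrete time model, on circulant graphs.
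Zhan~\cite{Zhan} found infinitely many $4$-regular examples with perfect state
transfer. Kubota and Yoshino~\cite{KY} found a second family and settled all
valencies up to $4$. Recently, Bhakta and Bhattacharjya~\cite{BB} extended the
classification to all abelian Cayley graphs by a more elementary method.
Table~\ref{tab} lists these works. Our purpose is to give a still simpler proof
of the result of Kubota and Yoshino, and we first fix the notation needed to
state it.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Graphs & Main tools & Ref.\\
\hline\hline
A family of $4$-regular circulant graphs & Eigenprojections & \cite{Zhan}\\
\hline
Circulant graphs of valency at most $4$ & Integral bases of cyclotomic fields
& \cite{KY}\\
\hline
Abelian Cayley graphs & Block decomposition, trace inequalities & \cite{BB}\\
\hline
\end{tabular}
\caption{The closest earlier works}\label{tab}
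\end{table}

Let $\Gamma=(V,E)$ be a finite simple graph without isolated vertices, and let
$\A=\{(v,w)\mid\{v,w\}\in E\}$ be its set of arcs. Let $R$ be the permutation
matrix on $\A$ that exchanges $(v,w)$ and $(w,v)$. The \emph{boundary matrix}
$d\in\C^{V\times\A}$ and the \emph{time evolution matrix} $U$ of the Grover
walk are given by
\[
d_{x,(v,w)}=\frac{\delta_{x,w}}{\sqrt{\deg x}},\qquad U=R(2d^*d-I).
\]
Write $e_x$ for the standard basis vector of $\C^V$ at $x$. The vectors
$d^*e_x$ are the \emph{vertex type states}.

\begin{defi}
Let $x\neq y$ be vertices and let $\tau$ be a positive integer. The graph has
\emph{perfect state transfer from $d^*e_x$ to $d^*e_y$ at time $\tau$} if
$U^\tau d^*e_x=\gamma d^*e_y$ for some $\gamma\in\C$ with $|\gamma|=1$.
It \emph{admits perfect state transfer} if this holds for some $x$, $y$
and $\tau$.
\end{defi}

For a nonempty set $S\subset\Z_n\setminus\{0\}$ with $S=-S$, the
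\emph{circulant graph} $X(\Z_n,S)$ has vertex set $\Z_n$, with $x$ adjacent to
$y$ when $y-x\in S$. Perfect state transfer forces $n$ to be even
(Lemma~\ref{criterion}), say $n=2l$. Then $S=\{\pm a,l\}$ in valency $3$ and
$S=\{\pm a,\pm b\}$ in valency $4$, where, as in~\cite{KY}, the representatives
$a\neq b$ are taken in $\{1,\dots,l-1\}$. We prove the following two theorems.

\begin{thm}[Theorem~1.2 in \cite{KY}]\label{M3}
No circulant graph of valency $3$ admits perfect state transfer.
\end{thm}

\begin{thm}[Theorem~1.3 in \cite{KY}]\label{M4}
Let $a,b\in\{1,\dots,l-1\}$ be distinct, and suppose that
$X=X(\Z_{2l},\{\pm a,\pm b\})$ is connected. Perfect state transfer from
$d^*e_x$ to $d^*e_y$ occurs on $X$ with minimum time $\tau$ exactly when
$a+b=l$, $y=x+l$, and either
\begin{enumerate}
\item $l$ is odd and $\tau=2l$, or
\item $l\equiv2\pmod4$ and $\tau=l$.
\end{enumerate}
\end{thm}

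The main difficulty is the necessity of $a+b=l$. In \cite[Section~9]{KY} it is
derived from Berger's theorem on linear independence of cosines~\cite{Berger}
and Bosma's integral bases of cyclotomic fields~\cite{Bosma}, with special
treatment of the primes $2$ and $3$. The proof in
\cite[Section~3.2 and Lemma~4.2]{BB} splits the adjacency matrix into two
blocks using the involution defined by the transfer, and computes the traces of
their squares by counting common neighbours. A trace--rank inequality, its
equality case and a refinement of it then determine $\tau$ modulo $4$ and lead
to a row-sum bound for one block. Finally, the conjugates of the eigenvalues of
that block are considered.

Our proof keeps only the last of these ingredients, in the form that a nonzero
algebraic integer has a conjugate of absolute value at least $1$. The new step
is to apply it to a difference of squared cosines instead of an eigenvalue
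(Lemma~\ref{key}). This replaces each of the two arguments above by a few lines.
It uses the form $S=\{\pm a,\pm b\}$, and we do not reprove the more general
results of~\cite{BB}. The other steps are short versions of known arguments.
They are credited where they appear and are all proved here.

\section{Preliminaries}

The definition of $d$ gives $dd^*=I$. Hence the vertex type states are
orthonormal, $2d^*d-I$ is a real symmetric involution, and $U$ is unitary.
The \emph{discriminant} $P=dRd^*$ has $(x,y)$-entry $1/\sqrt{\deg x\deg y}$ if
$x$ and $y$ are adjacent, and $0$ otherwise. The \emph{Chebyshev polynomials}
are given by $T_0(z)=1$, $T_1(z)=z$ and $T_{m+1}(z)+T_{m-1}(z)=2zT_m(z)$.
They satisfy $T_m(\cos\theta)=\cos m\theta$.

\begin{lem}[cf.\ Lemma~3.1 in \cite{KS} and Theorem~6.5 in \cite{KY}]
\label{cheb}
Let $|\gamma|=1$. Then $U^\tau d^*e_x=\gamma d^*e_y$ if and only if
$T_\tau(P)e_x=\gamma e_y$.
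\end{lem}

\begin{proof}
We have $Ud^*=Rd^*$ and $U^{-1}d^*=(2d^*d-I)Rd^*=2d^*P-Rd^*$, so
$(U+U^{-1})d^*=2d^*P$. Thus the matrices $M_m=dU^md^*$ satisfy $M_0=I$, $M_1=P$
and $M_{m+1}+M_{m-1}=2M_mP$, which gives $dU^\tau d^*=T_\tau(P)$.
Multiplying the first equality of the lemma by $d$ now yields the second.
Conversely, the second shows that the unit vectors $U^\tau d^*e_x$ and
$\gamma d^*e_y$ have inner product $1$, so they are equal.
\end{proof}

Let $\Omega$ be the ring of algebraic integers, and let $\zeta_n=e^{2\pi i/n}$.
Recall that $\Omega\cap\Q=\Z$. Since roots of unity lie in $\Omega$, we have
\begin{equation}\label{twocos}
2\cos r\pi=e^{ir\pi}+e^{-ir\pi}\in\Omega\qquad(r\in\Q).
\end{equation}
The only other arithmetic fact we need is the following classical one. It is
familiar from Burnside's theorem on zeros of characters
\cite[Theorem~3.8]{Isaacs}, and a variant is \cite[Lemma~2.6]{BB}.

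\begin{lem}\label{norm}
Let $f\in\Q[z,z^{-1}]$ satisfy $|f(\omega)|<1$ for every primitive $n$-th root
of unity $\omega$. If $f(\zeta_n)\in\Omega$, then $f(\zeta_n)=0$.
\end{lem}

\begin{proof}
Each $\sigma\in\operatorname{Gal}(\Q(\zeta_n)/\Q)$ maps $\zeta_n$ to a
primitive $n$-th root of unity. Hence the norm
$\prod_\sigma\sigma(f(\zeta_n))=\prod_\sigma f(\sigma(\zeta_n))$ has absolute
value less than $1$. It lies in $\Omega\cap\Q=\Z$, so it is $0$.
\end{proof}

We will apply this lemma to expressions in $c_a(z)=(z^a+z^{-a})/2$, for which
$c_a(\zeta_{2l})=\cos\frac al\pi$. If $1\le a\le l-1$ and $\omega$ is a
primitive $2l$-th root of unity, then $\omega^a\neq\pm1$, and therefore
\begin{equation}\label{strict}
-1<c_a(\omega)<1.
\end{equation}

\section{Characterization of perfect state transfer}

Let $X=X(\Z_n,S)$. For $j\in\Z$, put
\[
u_j=(\zeta_n^{jx})_{x\in\Z_n},\qquad
\lambda_j=\frac1{|S|}\sum_{s\in S}\zeta_n^{js}
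=\frac1{|S|}\sum_{s\in S}\cos\frac{2js}{n}\pi .
\]
The vectors $u_j$ span $\C^{\Z_n}$, and $u_j^\top P=\lambda_ju_j^\top$.
The next lemma collects, in a convenient form, what we need of
\cite[Lemma~4.2, Theorem~6.5 and Lemma~9.1]{KY}. See~\cite{KS} for earlier use
of algebraic integers in this problem, and \cite{BBnormal} for spectral
criteria on more general Cayley graphs.

\begin{lem}\label{criterion}
The graph $X$ has perfect state transfer from $d^*e_x$ to $d^*e_y$ at time
$\tau$ if and only if $n$ is even, $y=x+\frac n2$, and
\begin{equation}\label{sign}
T_\tau(\lambda_j)=(-1)^j\qquad\text{for all }j\in\Z.
\end{equation}
In this case $2\lambda_1\in\Omega$.
\end{lem}

\begin{proof}
Multiplying by the vectors $u_j^\top$, we see that the equality
$T_\tau(P)e_x=\gamma e_y$ in Lemma~\ref{cheb} is equivalent to
\[
T_\tau(\lambda_j)=\gamma\,\zeta_n^{j(y-x)}\qquad\text{for all }j\in\Z.
\]
Suppose this holds with $x\ne y$. Taking $j=0$ gives $\gamma=T_\tau(1)=1$.
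Taking $j=1$ shows that $\zeta_n^{y-x}$ is real, and hence equal to $-1$.
Thus $n$ is even, $y=x+\frac n2$, and \eqref{sign} holds. The converse follows
by taking $\gamma=1$. For the last claim, write $\lambda_1=\cos\theta$.
Then $\cos\tau\theta=-1$, so $\theta\in\Q\pi$ and \eqref{twocos} applies.
\end{proof}

This settles valencies $1$ and $2$ at once. A connected graph of such valency
on $2l$ vertices is isomorphic to $X(\Z_{2l},\{\pm1\})$, for which
$T_\tau(\lambda_j)=\cos\frac{j\tau}{l}\pi$. So \eqref{sign} holds exactly when
$\tau$ is an odd multiple of $l$.

\section{Circulant graphs with valency $3$}

The deduction of $\lambda_1\in\Omega$ below, followed by a bound on conjugates,
is the argument used for odd valency in \cite[Lemma~3.1]{BB}. For circulant
graphs, two eigenvalues then give a contradiction.

\begin{proof}[Proof of Theorem~\ref{M3}]
Suppose that $X(\Z_{2l},\{\pm a,l\})$, where $1\le a\le l-1$, has perfect state
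transfer at time $\tau$. Here $3\lambda_j=2\cos\frac{aj}{l}\pi+(-1)^j$.
By \eqref{twocos} and Lemma~\ref{criterion}, we have
$\lambda_1=3\lambda_1-2\lambda_1\in\Omega$. By \eqref{strict},
Lemma~\ref{norm} applies to $f=(2c_a-1)/3$ with $n=2l$, and gives $\lambda_1=0$.
Thus $\cos\frac al\pi=\frac12$, so $\cos\frac{2a}{l}\pi=-\frac12$ and
$\lambda_2=0$. Now \eqref{sign} for $j=1,2$ says that $T_\tau(0)$ equals both
$-1$ and $1$, which is impossible.
\end{proof}

\section{Circulant graphs with valency $4$ and $a+b=l$}

From now on, $X=X(\Z_{2l},\{\pm a,\pm b\})$ with distinct
$a,b\in\{1,\dots,l-1\}$, so that
\begin{equation}\label{eig4}
2\lambda_j=\cos\frac{aj}{l}\pi+\cos\frac{bj}{l}\pi .
\end{equation}
When $a+b=l$, the eigenvalue computation of \cite{Zhan} and
\cite[Section~8]{KY} gives all transfer times, for all $l$ simultaneously.

\begin{lem}\label{times}
Suppose that $X$ is connected and $a+b=l$. Then \eqref{sign} holds if and only
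if $\tau\equiv2\pmod4$ and $l\mid\tau$.
\end{lem}

\begin{proof}
Since $\cos\frac{bj}{l}\pi=(-1)^j\cos\frac{aj}{l}\pi$, we have $\lambda_j=0$
for odd $j$ and $\lambda_{2k}=\cos\frac{2ak}{l}\pi$. Hence \eqref{sign} reads
\[
\cos\frac{\tau}{2}\pi=-1
\qquad\text{and}\qquad
\cos\frac{2ak\tau}{l}\pi=1\quad\text{for all }k\in\Z,
\]
that is, $\tau\equiv2\pmod4$ and $l\mid a\tau$. Finally, $\gcd(a,l)$ divides
$a$, $b$ and $2l$, so it is $1$ by connectivity.
\end{proof}

\section{Circulant graphs with valency $4$ and $a+b\neq l$}

The remaining graphs are all excluded by the following lemma.

\begin{lem}\label{key}
Let $a,b\in\{1,\dots,l-1\}$ be distinct. If $\cos\frac al\pi+\cos\frac bl\pi$
is an algebraic integer, then $a+b=l$.
\end{lem}

\begin{proof}
Put $p=\cos\frac al\pi$ and $q=\cos\frac bl\pi$. We have $p+q\in\Omega$ by
assumption and $2p\in\Omega$ by \eqref{twocos}, so
\[
p^2-q^2=(p+q)\bigl(2p-(p+q)\bigr)\in\Omega .
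\]
This number is $f(\zeta_{2l})$ for $f=c_a^2-c_b^2$. For every primitive $2l$-th
root of unity $\omega$, both $c_a(\omega)^2$ and $c_b(\omega)^2$ lie in $[0,1)$
by \eqref{strict}, so $|f(\omega)|<1$. Lemma~\ref{norm} gives $p=\pm q$.
Since the cosine is injective on $[0,\pi]$, this means $a=b$ or $a=l-b$,
and the former is excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M4}]
If $X$ admits perfect state transfer, then $2\lambda_1\in\Omega$ by
Lemma~\ref{criterion}, so $a+b=l$ by \eqref{eig4} and Lemma~\ref{key}.
By Lemmas~\ref{criterion} and~\ref{times}, perfect state transfer from $d^*e_x$
to $d^*e_y$ therefore occurs at time $\tau$ if and only if
\[
a+b=l,\qquad y=x+l,\qquad l\mid\tau,\qquad \tau\equiv2\pmod4 .
\]
The least positive multiple of $l$ congruent to $2$ modulo $4$ is $2l$ if $l$
is odd, and $l$ if $l\equiv2\pmod4$. There is no such multiple if $4\mid l$.
\end{proof}

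\end{document}
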